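# One restart rule suffices: a short proof of worst-case dynamization for compressed text indexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munro, Nekrich and Vitter (PODS 2015) showed how to turn a static compressed text index into a dynamic index for a document collection, with worst-case update bounds and small redundancy. We give a simpler proof. The index is one list of pieces, swept by a constant number of identical background workers. A worker is restarted when it and all workers below it are idle. The levels have no capacities, and their sizes follow from one inequality. The proof also lowers the deletion time.

## 1. The theorem

### Setting

A *collection* X is a sequence of nonempty documents over an alphabet of size σ, and |X| is its total length. We maintain a collection S, listed in order of insertion, under insertions and deletions of documents. Put n = |S|. The model is a word RAM with Θ(log n)-bit words, and space means bits allocated.

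As in [10], we are given a static index with the following properties.

- On X it takes at most Φ(X) = |X|φ(X) bits, where Φ(X) + Φ(Y) ≤ Φ(XY).
- It finds the suffix-array interval of a pattern P in time t_range.
- It turns a rank into a (document, offset) pair in time t_locate, and does the reverse in time t_SA.
- It extracts a substring in time t_extract.
- It can be built in O(|X|u) time with O(|X|w) bits of workspace.

Write λ = w + log σ. The proof in [10] also uses four conventions that are not in the statement of its theorem. We adopt them and spell them out.

**(C1)** Rebuilding costs what building costs [10, §2]. Thus u and w cover reading the documents back from an index. The text, workspace and index involved in rebuilding m symbols take O(mλ) bits.

**(C2)** We do not count O(log n) bits per stored document. Nor do we count the scratch space used to index a document during its own insertion [10, footnotes in §1 and §A.3].

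**(C3)** A few deleted symbols are cheap to keep [10, §3 and §A.5]. If S⁺ is S interspersed with further documents of total length O(n/τ), then Φ(S⁺) ≤ Φ(S) + O(n(λ + log τ)/τ). We use this only in the last step of the space bound, and verify it for empirical entropy in Section 5.

**(C4)** One component is an uncompressed suffix tree. It uses hashing if σ is superpolylogarithmic or t_range = o(|P|), and its update times are then randomized [10, §A.2]. Everything else is deterministic.

### Previous and new results

The main theorem of [10] is its Transformation 2, and Transformation 1 is an amortized precursor. I know of no other proof of either. The table gives their bounds and ours, for fixed ε > 0 and τ = O(log n / log log n). In every row, insertion takes O(u log^ε n) time per symbol, and locating and extracting have their static costs.

| | Bits beyond Φ(S) | Range-finding | Deletion, per symbol | Updates |
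|---|---|---|---|---|
| [10], Transf. 1 | O(nw + n log(στ)/τ) | O(t_range) | O(τu + t_SA + log^ε n) | amortized |
| [10], Transf. 2 | O(n(λ + log τ)/τ) | O(τ t_range) | O(u(τ log τ + log^ε n) + t_SA) | worst case |
| This paper | O(nλ/κ + n(log τ)/τ) | O(κ t_range) | O(τu + t_SA + log^ε n) | worst case |

**Theorem.** *Fix ε > 0 and let 1 ≤ κ ≤ τ = O(log n / log log n). There is a dynamic index of Φ(S) + O(nλ/κ + n(log τ)/τ) bits that*

- *inserts a document in O(u log^ε n) worst-case time per symbol;*
- *deletes a document in O(τu + t_SA + log^ε n) worst-case time per symbol;*
- *reports the occ occurrences of a pattern in O(κ t_range + occ · t_locate) time;*
- *extracts a substring in O(t_extract) time.*

Taking κ = τ gives Transformation 2, with faster deletions. Taking κ = 1 gives a worst-case version of Transformation 1 whenever w = Ω(log σ), which holds for every index used in [10].

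We make the usual regularity assumption. Up to constant factors, the costs and the quantities τ, κ, n/τ and n/κ are nondecreasing in n, and doubling n changes them by at most a constant factor. We may also assume τ ≥ 6.

### What is simpler, and credit

The proof in [10] maintains ordinary, locked, temporary, auxiliary and top subcollections. It has separate rebuilding procedures for insertions, for deletions from small subcollections, for deletions from top subcollections, and for changes in n. Its purging schedule rests on a theorem of Dietz and Sleator [5]. Its deletion marks rest on the range-reporting structure of Mortensen, Pagh and Pătraşcu [8].

Here one routine does all four jobs, and the Dietz–Sleator theorem is not needed. The deletion marks are built from scratch. No lemma of [10] is used. Apart from standard word operations, outside results enter only in implementing the suffix tree.

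We keep the overall plan of [10]: a small suffix tree, static indexes with lazy deletion, and rebuilding in pieces. Geometric levels come from Bentley and Saxe [3], and background rebuilding from Overmars and van Leeuwen [11]. Piecewise rebuilding is also used for dynamic sequences [9] and in LSM-trees [4]. The main new ingredient is the restart rule and its analysis in Lemma 2.

## 2. The data structure

Let r = ⌈2/ε⌉. Time is divided into *phases*, and n₀ denotes the value of n when the current phase began. All parameters are evaluated at n₀ and stay fixed during the phase. Put

- B = n₀/κ;
- b = the least integer b ≥ 2 with bʳ ≥ 2τ log n₀, so that b = O(log^ε n₀);
- μ = t_SA + b + τ.

Deletions use the following lemma, proved in Section 4.

**Lemma 1 (marks).** *Let 2 ≤ m ≤ n₀. An array of m positions, initially all live, can be set up in O(m) time so that killing a position takes O(b + τ) time and listing the k live positions of an interval takes O(1 + k) time. With z dead positions it takes O(m/τ + min(m, z log τ) + √n₀ log n₀) bits.*

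### Pieces

The documents are stored, in order of insertion, in a linked list of *pieces*. A deleted document stays in its piece as a *dead* document until the piece is rebuilt. The *length* of a piece includes its dead documents. There are three kinds of piece.

- A **single** is a static index of one document. Queries skip it if the document is dead.
- A **block** is a static index of several documents, with Lemma 1 applied to its suffix array. To *mark* a deleted document, we compute the ranks of its suffixes and kill them. This takes O(μ) time per symbol. Queries locate only the live ranks in their interval.
- A **tree** is a generalized suffix tree, stored with the text of every document ever put in it. It takes O(log n) bits per symbol.

A suffix tree supports inserting or deleting T with O(|T|) steps and operations on child dictionaries [7, 2]. A search takes O(|P|) such operations, plus O(1) time per occurrence. Linear-space dictionaries take O(1) time per operation, deterministically for sets of polylogarithmic size [12] and by hashing otherwise. So a tree is searched in O(t_range + occ) time if t_range = Ω(|P|). Section 5 gives the variant for smaller t_range.

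Every live document lies in exactly one piece of the list. A pattern query asks all the pieces.

### Workers

From left to right, the list is divided into *levels* r, r−1, …, 0. Level 0 is empty or is one tree. Each level j ≥ 1 has a *worker*, a program that can be suspended and resumed. A worker is *busy* from its start until it finishes, and *idle* otherwise.

To *cut* a sequence of items is to split it greedily, from the left, into maximal runs of total length at most B. An item longer than B forms its own run. Two consecutive runs have total length more than B, so items of total length M give at most 2M/B + 1 runs.

Once started, a worker cuts the pieces of its level into runs, called *batches*, and handles them in order. A batch consisting of one single is kept if its document is live and discarded otherwise. For any other batch, the worker does the following.

> **(a)** Read the batch and copy the documents that are still live.
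>
> **(b)** Cut the copies into runs, and build a single or a block for each run.
>
> **(c)** While a new block contains an unmarked document that has been deleted since it was copied, mark that document.
>
> **(d)** Splice the new pieces into the list in place of the batch, then free the batch.

The last test in (c) and the splice form one indivisible O(1)-time action. Until then, only the worker touches the new pieces.

For bookkeeping, each document has a record holding its length, a dead bit and its place in a piece. Each piece has an array of pointers to its records. Copying a document adds a second place to its record. A flag set by the splice tells which place is current, and the old place is erased in (d). Deleting a document whose copy is not yet spliced in pushes it on a stack for (c).

Suppose a worker is started on a level of length N. It has two properties.

**(W1)** *It leaves at most 4N/B + 1 pieces. Each is a single or a block of length at most B, and none contains a document that was dead at the start.* Indeed, there are at most 2N/B + 1 batches, and a batch of length M leaves at most 2M/B + 1 pieces.

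**(W2)** *For a suitable constant c, it has at any time performed at most c(uN + μD) steps, where D is the number of symbols deleted since its start.* Indeed, (c) marks only documents deleted since the start, and everything else costs O(u) per symbol.

### Updates

Inserting T has *weight* b|T|, and deleting T has weight 2τ|T|. An update of weight x runs as follows.

> **1.** For a deletion, set the dead bit of T. Mark T if it is in a block, and remove its suffixes if it is in a tree.
>
> **2.** Run each busy worker for cux steps, plus cμ|T| steps for a deletion, or until it finishes.
>
> **3.** Let i ∈ {0, …, r} be largest such that workers 1, …, i are all idle. Call i the *rank* of the update.
>
> **4.** For an insertion with i = 0, put T in the tree of level 0, creating the tree if necessary. For an insertion with i ≥ 1, build a single for T and append it to the list.
>
> **5.** If i ≥ 1, join levels i, …, 0, including the new single if there is one, into level i. Start worker i. If i = r, a new phase begins, and the worker uses the new parameters.

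Call a deletion *large* if |T| > n₀/τ when it arrives. We will see that a large deletion has rank r. In its step 5, we run worker r to completion twice instead of only starting it.

Initially the list is empty. A phase with an empty list ends at the next update.

## 3. Analysis

Level j receives documents only while worker j+1 is busy, and that worker processes symbols b times faster than they arrive. Level j is therefore b times smaller than level j+1. The next lemma makes this precise.

**Lemma 2.** *Suppose a phase begins with a list of length N ≤ 2n₀. Then, before the update that ends the phase, level j has length at most N/b^(r−j), and the updates since the phase began have total weight at most 2N.*

*Proof.* Suppose a worker was started on length M and is still busy after step 2 of some update. Let X be the total weight of the updates since its start, including this one, and let D be the number of symbols they deleted. The worker has performed c(uX + μD) steps. So (W2) gives

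$$X\le M. \tag{1}$$

Now fix a moment between updates. For 0 ≤ j ≤ r, let t_j be the latest update of rank at least j, and let N_j be the length of level j just after t_j. Thus N_r = N, and level j has not grown since t_j. For j < r, let X_j be the total weight of the updates in the interval (t_{j+1}, t_j]. We claim that

$$b\,N_j\ \le\ X_j\ \le\ N_{j+1}. \tag{2}$$

Update t_{j+1} emptied levels 0, …, j. Every symbol counted in N_j was therefore inserted during the interval, and contributed b to X_j. This is the first inequality.

The second is trivial if the interval is empty. Otherwise t_j had rank exactly j, so worker j+1 was busy in step 3 of t_j. That worker was idle in step 3 of t_{j+1}, and no later update can have started it. Hence t_{j+1} started it, on length N_{j+1}, and (1) applies.

By (2), N_j ≤ N/b^(r−j). The total weight is X₀ + ⋯ + X_{r−1} ≤ N₁ + ⋯ + N_r ≤ 2N. ∎

In particular, by induction from level r downwards, no worker receives more than 2n₀ symbols. This justifies evaluating u at n₀ in (W2).

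**Lemma 3.** *Every phase begins with a list of length at most 2n₀. Between updates, n = Θ(n₀), and the list has O(κ) pieces and O(n/τ) dead symbols. Every block or tree has length O(B), and the trees take O(n/τ) bits in all.*

*Proof.* Consider a phase that begins with length at most 2n₀, as the first one does. Lemma 2 bounds what happens during it.

- Before its last update, at most 2n₀/τ ≤ n₀/3 symbols are deleted, and the list has length at most 4n₀. So n = Θ(n₀).
- Every block created has length at most B. Every tree created has length at most 2n₀/bʳ ≤ n₀/(τ log n₀) ≤ B, and so takes O(n₀/τ) bits.
- By (W1), each worker leaves at most 8κ + 1 pieces. So step 5 collects at most r(8κ + 1) + 2 pieces, at most one of them a tree. A level never holds more pieces than its worker's input and output together.

It remains to bound what the next phase inherits. Let n₀′ be its value of n₀.

Suppose the last update is not a large deletion. Then at most 3n₀/τ ≤ n₀/2 symbols were deleted in the whole phase, so n₀′ ≥ n₀/2. Worker r has finished. By (W1), every remaining dead document was deleted in this phase, and every remaining block or tree was created in this phase. The dead length is thus at most 3n₀/τ ≤ n₀′, and the list has length at most 2n₀′. Since n₀ ≤ 2n₀′, the bounds above also hold for the new parameters, up to constant factors.

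Suppose the last update is a large deletion. Its weight exceeds 2n₀, so by (1) all workers finish and its rank is r. The first complete run of worker r removes every dead document, leaving length n₀′. By (W1), the second leaves at most 4κ + 1 pieces, each a single or a block of length at most B, for the new κ and B.

The constants do not accumulate from phase to phase, because the induction uses only the bound 2n₀. ∎

### Proof of the theorem

**Queries.** There are O(κ) pieces. Each costs O(t_range), plus O(t_locate) for each live occurrence. An extraction goes directly to the piece named in the document's record.

**Updates.** Steps 1–5 take O(u log^ε n) time per inserted symbol. They take O(τu + μ + log^ε n) = O(τu + t_SA + log^ε n) time per deleted symbol. Each of the two runs in a large deletion handles at most 4n₀ < 4τ|T| symbols, so it costs O(τu|T|).

**Space.** Let S⁺ be the sequence of all documents in the list, live or dead.

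- The static indexes in the list cover disjoint intervals of S⁺. By superadditivity they take at most Φ(S⁺) bits.
- By Lemmas 1 and 3, their marks take O(n(log τ)/τ + κ√n log n) = O(n(log τ)/τ) bits.
- The trees take O(n/τ) bits.
- Each of the r workers rebuilds one batch at a time. That batch has length O(B), because a batch longer than B is one piece, and a batch that is one single is never rebuilt. So the workers need O(Bλ + n/τ) = O(nλ/κ) bits.

The total is Φ(S⁺) + O(nλ/κ + n(log τ)/τ). By Lemma 3, S⁺ is S with O(n/τ) dead symbols added, so (C3) gives the stated bound. ∎

The same count applies in the middle of an update, with n the larger of the lengths before and after it. A large deletion adds marks to at most one block, and these take O(B) bits.

## 4. The marks: proof of Lemma 1

Splitting a range at a lowest common ancestor is a standard device [1]. The use of several scales along a path is adapted from [8], and the chunk code is in the style of [13]. We use that the most significant bit of a word can be found in O(1) time [6]. In this section n means n₀.

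### A structure of O(M) bits for M ≤ n positions

Pad M to a power of two. Make the positions the leaves of a complete binary tree, with one live bit per leaf. Call a node *nonempty* if it has a live leaf.

Heights have at most r digits in base b. For h ≥ 1, let h′ be h with its lowest nonzero digit replaced by zero. Every node of height h stores a *left pointer* to one of its descendants of height h′. We maintain this invariant:

> If the node is nonempty, its left pointer leads to its leftmost nonempty descendant of height h′.

Right pointers are symmetric. A pointer is stored relative to its node, in h bits. The total space is O(Σ_h hM/2^h) = O(M) bits, and initialization takes O(M) time.

From any node, following at most r left pointers reaches a leaf. If the node is nonempty, this is its first live leaf. If the node is empty, the leaf is dead. So in O(1) time we can test whether a node is empty and find its first and last live leaves.

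**Listing [p, q].** If p ≥ q, there is at most one bit to inspect. Otherwise take the lowest common ancestor of p and q, which is found from the most significant bit of p XOR q. If its left child has a last live leaf y ≥ p, report y and recurse on [p, y−1]. Treat the right child symmetrically. Each recursive call is charged to a reported leaf, so the time is O(1 + k).

**Killing a live leaf x.** If x is the only live leaf, just clear its bit. Otherwise find by binary search the lowest ancestor of x whose first and last live leaves differ. This takes O(log bʳ) = O(b) time. Let g be the height of that ancestor, and let y be the first live leaf of its right child.

The nodes that become empty are exactly the ancestors of x below height g. So a left pointer needs repair only if it leads from an ancestor v of x, of height h ≥ g, to an ancestor of x of height h′ < g. In that case x was the first live leaf of v, and y was the second. Redirect the pointer to the ancestor of y at height h′.

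Few heights qualify. If the lowest nonzero digit of h is in position j and h′ < g ≤ h, then h is a multiple of b^j in [g, g + b^(j+1)). This leaves b candidates for each j, and rb in all. Repair the right pointers symmetrically, and clear the bit of x. The total time is O(b).

### Compression

Split the m positions into *chunks* of L = ⌈(log m)/2⌉ positions, padding the last with live positions. Apply the structure above to the chunks, calling a chunk live if it has a live position.

Sort all L-bit masks by their number of dead positions. Encode each chunk by the index of its mask in this order, written in binary. Tables for encoding and decoding take O(√m log m) bits and O(m) time to build. If a chunk has d dead positions, its index is less than

$$\sum_{i\le d}\binom Li\ \le\ \tau^d\,(1+1/\tau)^L .$$

Its code therefore has at most min(L, 1 + d log τ + 2L/τ) bits.

Store the codes in groups of τ consecutive chunks, with an array of pointers to the groups. Each group has a header giving the offsets of its codes. The header takes O(τ log(τL)) = O(log n) bits, because τ = O(log n / log log n). Any chunk can now be decoded in O(1) time.

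A kill rewrites one group in O(τ) time, and kills the chunk's leaf if the chunk becomes empty. Codes never get shorter. When a group outgrows its memory slot, we move it to a slot of twice its current size. The abandoned slots cost only a constant factor, so they need not be reclaimed until the block is freed.

To list an interval, decode its two end chunks and the live chunks between them. Read off the live positions in the interval at O(1) time each.

The codes take O(min(m, z log τ) + m/τ) bits, plus one bit per chunk. Those extra bits, the headers, the pointers and the binary tree cost O(log n) bits per group, and there are ⌈m/(τL)⌉ groups. This is O(m/τ + log n) if m ≥ √n, and O(√n log n) otherwise. ∎

## 5. Two complements

### Indexes with t_range = o(|P|)

For such indexes, [10, §A.2] cites a faster suffix tree. Here is a direct construction. It uses the following result of [8]: a set of O(log n)-bit integers can be maintained in linear space, with O(log^ε n) Las Vegas update time, so that the k members of an interval are listed in O(1 + k) time.

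Let q = ⌈log_σ n⌉, and regard q consecutive symbols as one letter. Replace a document T by the min(q, |T|) strings of letters that start at its first q positions. Pad their last letters with a symbol that occurs in no pattern. These strings have |T| letters in all, and their suffixes correspond bijectively to those of T.

Keep these strings in the suffix tree. Store its edges in the structure of [8], under the keys (parent, first letter). Updates take O(log^ε n) time per symbol.

To search for P, first follow its complete letters. If this ends inside an edge, compare the remaining symbols with the next letter. If it ends at a node, the remaining symbols specify an interval of keys, and we list the corresponding subtrees. The time is O(1 + |P|/q + occ). Since reading P already takes Ω(1 + |P|/q) time, this is O(t_range + occ).

### Convention (C3) for empirical entropy

For a string s of length k and a symbol a, let n_{sa} count the occurrences of sa inside the documents of X. By Gibbs' inequality, the total k-th order empirical entropy of X is

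$$E_k(X)=\min_Q\ \sum_{s,a} n_{sa}\log\frac1{Q(a\mid s)},$$

where Q ranges over conditional distributions. As a minimum of additive functions, E_k is superadditive.

Let S⁺ contain d more symbols than S, and let Q be optimal for S. Evaluating the sum for S⁺ at the distribution (1 − 1/τ)Q + 1/(τσ) gives

$$E_k(S^+)\ \le\ E_k(S)+2n/\tau+d\log(\sigma\tau).$$

With d = O(n/τ), this is (C3). Adding a fixed redundancy of O(λ) bits per symbol preserves both properties.
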